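# The theta invariant of Σ × S¹ is a triple linking number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe defined an invariant of bundles over the circle whose fibre is the Poincaré sphere times a circle, and proved that its image has infinite rank. We give a short, self-contained proof. The coefficients of the invariant are triple linking numbers of lifts of the diagonal. For explicit diffeomorphisms they reduce, by Fubini's theorem, to the triple linking number of the Borromean link $S^2\sqcup S^2\sqcup S^1\subset\mathbb R^4$.

## 1. Introduction

Let $\Sigma=S^3/G$ be the Poincaré sphere and $X=\Sigma\times S^1$. Let $\mathrm{Diff}_0(X)$ be the group of diffeomorphisms homotopic to the identity. Fix $\rho\colon G\to SU(2)$ whose adjoint local system $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$ satisfies $H_*(X;\mathfrak g)=0$.

Identify $\mathfrak g^{\otimes2}$ with $\operatorname{End}\mathfrak g$, with identity element $\mathbf 1$. Watanabe's target space is the space of coinvariants
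$$\mathcal A=\Big(\textstyle\bigwedge^3_{\mathbb C}\big(\mathfrak g^{\otimes 2}[t^{\pm1}]\big)\Big)_{G\times G\times\mathbb Z},$$
where $\mathbb Z$ multiplies all three factors by $t$. Write $\Theta(t^a,t^b,t^c)$ for the class of $\mathbf 1t^a\wedge\mathbf 1t^b\wedge\mathbf 1t^c$.

Let $\mathcal B=\widetilde{B\mathrm{Diff}}_{\deg}(X^\bullet,\partial)$. It classifies $X$-bundles that are trivialized near a base point $x_0$ and carry a vertical framing and a fibrewise pointed homotopy equivalence to $X$. The base framing $\tau_0$ has its first vector tangent to $S^1$.

**Theorem A** (Watanabe [W1, Theorem 1.1]). *The triple intersection of propagators defines a homomorphism $Z_\Theta^{\rm even}\colon\pi_1\mathcal B\to\mathcal A$, whose image has countably infinite rank.*

We prove the following more precise statement.

**Theorem B.** *There is a homomorphism $Z\colon\pi_0\mathrm{Diff}_0(X)\to\mathcal A$ with these properties.*

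1. *Up to a universal sign, $Z_\Theta^{\rm even}$ of a bundle is $Z$ of its monodromy.*
2. *$Z(f)=0$ if $f$ is the identity near $\Sigma\times\{0\}$.*
3. *For integers $0<2m<n$ there is a diffeomorphism $f_{m,n}$, supported in $D^3\times S^1$, which is the monodromy of an element of $\pi_1\mathcal B$ and satisfies*
$$Z(f_{m,n})=\pm\big(\Theta(1,t^m,t^n)+\Theta(1,t^{-m},t^{-n})\big).$$

These values are linearly independent (§3.1), and $\pi_0\mathrm{Diff}_0(X)$ is countable. So Theorem A follows. The values remain independent if each graph is identified with the one obtained by reversing its edges. They then become, up to sign, the values $2\Theta(1,t^m,t^n)$ recorded in [W1].

**Corollary C** ([W1, Corollary 1.2], [BG1]). *The abelianizations of $\pi_0\mathrm{Diff}_0(X)$ and $\pi_0\mathrm{Diff}(D^3\times S^1,\partial)$ have countably infinite rank. There are infinitely many isotopy classes of embeddings $\Sigma\to X$ homotopic to the inclusion.*

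*Proof.* The first statement is immediate from Theorem B. Suppose $f_{1,n}$ and $f_{1,n'}$ have isotopic restrictions to $\Sigma\times\{0\}$. By isotopy extension and uniqueness of tubular neighbourhoods, $f_{1,n}^{-1}f_{1,n'}$ is isotopic to a diffeomorphism as in B(2). Hence $n=n'$. ∎

### Previous proofs

To my knowledge, Watanabe's is the only earlier proof of Theorem A. It computes the twisted homology of compactified configuration spaces in families, constructs bundles by graph surgery, and evaluates the invariant with a normalized propagator. That normalization [W1, Proposition 6.5] is the hard step. It follows Lescop [L], and most of its proof is in [W2, §§6–7]. Ohta and Watanabe [OW] apply the same machinery to other spherical 3-manifolds.

For $D^3\times S^1$ and $S^3\times S^1$, infinite rank is due to Budney and Gabai [BG1]. They use a different invariant, built from three-point configurations on two-parameter families of arcs, and they compute it more directly in [BG2]. Kosanović [K] showed that their diffeomorphisms of $D^3\times S^1$ agree with Watanabe's.

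### What is new

- Only intersections of three *distinct* lifts of the propagator contribute to $Z^{\rm even}_\Theta$. Its coefficients are therefore triple linking numbers. They need no framing or compactification, and independence of choices is one application of Stokes' theorem.
- A triple linking number can be computed with arbitrarily large disjoint neighbourhoods of the components. We enlarge the neighbourhood of the diagonal until it contains the square of the support of the diffeomorphism, and set the propagator equal to zero on that square. This replaces the normalization theorem.
- The diffeomorphisms, and the forms that detect them, come from explicit formulas. Graph surgery is not used.

Several ideas are borrowed. Triple linking numbers go back to Milnor and Massey; see [M, MM]. Localizing the computation on a product is in the spirit of Kuperberg–Thurston [KT] and [L]. Our model diffeomorphism lives on Watanabe's Type II handlebody and is built from level-preserving barbell twists as in [BG2, §2]. Chen [C] describes Kontsevich's untwisted classes by cup products. We use no results from these papers, only textbook de Rham theory and general position.

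## 2. Triple linking numbers

Let $M$ be an oriented $r$-manifold without boundary. Let $L$ be a flat vector bundle on $M$ with a parallel symmetric trilinear form. For $L$-valued forms, $\omega_1\omega_2\omega_3$ denotes the resulting scalar form. For open $O\subset M$, Poincaré duality reads $H_j(O;L)\cong H_c^{r-j}(O;L)$. Assume that $M$ is *acyclic*, meaning $H_*(M;L)=0$.

Let $z_1,z_2,z_3$ be disjoint compact $L$-cycles whose dimensions add up to $2r-3$. A *Seifert system* consists of disjoint open sets $O_i\supset z_i$ and compactly supported $L$-valued forms $\omega_i$ on $M$ such that:

- $d\omega_i$ has compact support in $O_i$ and is dual to $z_i$ in $H_c^*(O_i;L)$;
- $\omega_i=0$ on $O_j$ for $j\ne i$.

**Lemma 1.** *The number $\mu(z_1,z_2,z_3)=\int_M\omega_1\omega_2\omega_3$ is the same for all Seifert systems.*

*Proof.* Take two systems $(O_i,\omega_i)$ and $(O_i',\omega_i')$. Choose $U_i$ compactly supported in $O_i\cap O_i'$ and dual to $z_i$ there. Adding to $\omega_i$ a form compactly supported in $O_i$ does not change the integrand, and likewise for $\omega_i'$. So we may assume $d\omega_i=d\omega_i'=U_i$.

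By acyclicity, $\omega_i'-\omega_i$ has a compactly supported primitive. The forms $\omega_2\wedge\omega_3$, $\omega_1'\wedge\omega_3$ and $\omega_1'\wedge\omega_2'$ are closed, because $\omega_j$ and $\omega'_j$ vanish on the support of $U_i$ for $i\neq j$. By Stokes' theorem we may replace the $\omega_i$ by the $\omega_i'$ one at a time. ∎

Suppose $z_3=\partial P$ for a chain $P$ missing $\overline O_1\cup\overline O_2$. Then we may take for $\omega_3$ a form Poincaré dual to $P$ and supported near $P$. This gives
$$\mu(z_1,z_2,z_3)=\pm\int_P\omega_1\omega_2, \tag{1}$$
where the coefficient of $P$ fills the third slot of the trilinear form. Similarly, if each $z_i$ bounds a chain $P_i$ missing the other two cycles, and the $P_i$ are in general position, then
$$\mu(z_1,z_2,z_3)=\pm P_1\cdot P_2\cdot P_3. \tag{2}$$
The signs depend only on the dimensions.

We will often *cut off* a form. If $\omega=d\eta$ on an open set containing a compact set $K$, subtract $d(\chi\eta)$ for a suitable bump function $\chi$. This makes $\omega$ vanish near $K$. It does not change $d\omega$, and it does not change $\omega$ outside the open set.

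## 3. The invariant

### 3.1. The target

Since $H_0(X;\mathfrak g)=0$, the perfect group $G$ acts nontrivially on $\mathfrak g=\mathbb C^3$. Its image in $SO(3)$ is therefore the icosahedral group. In particular, the centre of $G$ acts trivially. With $\phi=(1+\sqrt5)/2$, the character formula gives
$$\dim(\mathfrak g^{\otimes3})_G=\tfrac1{60}\big(27-15+12\phi^3+12(1-\phi)^3\big)=1 .$$
So $((\operatorname{End}\mathfrak g)^{\otimes3})_{G\times G}$ is one-dimensional. It is detected by the symmetric trilinear form with $\langle A,A,A\rangle=\det A$. Hence $\mathcal A\cong(\bigwedge^3\mathbb C[t^{\pm1}])_{\mathbb Z}$, with
$$[At^a\wedge Bt^b\wedge Ct^c]=\langle A,B,C\rangle\,\Theta(t^a,t^b,t^c). \tag{3}$$
Terms with a repeated exponent vanish, and the elements $\Theta(1,t^a,t^b)$ with $0<a<b$ form a basis. Since
$$\Theta(1,t^{-m},t^{-n})=-\Theta(1,t^{n-m},t^n),$$
the values in B(3) are linearly independent. In fact they form a basis of the subspace fixed by $t\mapsto t^{-1}$.

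### 3.2. The link of diagonals

Let $\bar X=\Sigma\times\mathbb R$, with height function $\theta\colon\bar X\to\mathbb R$ and unit translation $t$. Using the diagonal action of $\mathbb Z$, put
$$N=(\bar X\times\bar X)/\mathbb Z,\qquad T(x,y)=(x,ty),\qquad h(x,y)=\theta(y)-\theta(x).$$
Let $L$ be the flat bundle $\operatorname{Hom}(\mathfrak g_x,\mathfrak g_y)$ on $N$, with the trilinear form of §3.1. By the Künneth formula $H_*(\Sigma;\mathfrak g)=0$, so every open subset
$$\Sigma\times\Sigma\times\Omega\ \subset\ \Sigma\times\Sigma\times(\mathbb R^2/\mathbb Z)=N$$
is acyclic.

The diagonals $\Delta_k=\{(x,t^kx)\}=T^k\Delta_0$ are disjoint copies of $X$. With coefficient $\mathbf 1$ they are $L$-cycles. By a Thom form of a diagonal we mean the usual Thom form times $\mathbf 1$. On the finite cover $S^3\times S^1$ of $\Delta_k$ the bundle $L$ is trivial, so by transfer
$$H^2(\Delta_k;L)=0=H_2(\Delta_k;L). \tag{4}$$

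An element $f\in\mathrm{Diff}_0(X)$ has a lift $\tilde f$ to the universal cover that commutes with the deck group. This lift is unique up to the centre of $G\times\mathbb Z$, whose diagonal action on $(N,L)$ is trivial. Thus $\tilde f\times\tilde f$ defines an action of $\mathrm{Diff}_0(X)$ on $(N,L)$. It commutes with $T$ and preserves the trilinear form and the cycles $\Delta_k$.

An $X$-bundle $E\to B$ with structure group $\mathrm{Diff}_0(X)$ therefore has an associated $N$-bundle $N_E$, containing disjoint diagonals $\hat\Delta_k\cong E$. Since the fibre is acyclic, $H_c^*(N_E;L)=0$.

**Lemma 2.** *Let $B$ be a circle or a pair of pants. There is a compactly supported 3-form $\omega$ on $N_E$ such that $d\omega$ is a Thom form supported in a tubular neighbourhood $\nu$ of $\hat\Delta_0$, the sets $T^k\nu$ are disjoint, and $\omega=0$ on $T^k\nu$ for $k\neq0$.*

*Proof.* Take a thin $\nu$, a Thom form $U$ supported in it, and any compactly supported primitive $\omega$ of $U$. Let $k\ne0$.

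On one fibre $N$, the form $U$ also has a primitive compactly supported in the acyclic set $\{|h|<1/2\}$, which misses $\Delta_k$. The two primitives differ by an exact form, so $\omega$ is exact on $\Delta_k$.

The restriction $H^3(\hat\Delta_k;L)\to H^3(\Delta_k;L)$ is injective, by (4) and because $B$ is homotopy equivalent to a graph. So $\omega$ is exact on $T^k\nu$. Shrink $\nu$ slightly and cut off. Only finitely many $k$ are involved. ∎

A subscript $f$ will denote the mapping torus of the action of $f$. Translates of forms are push-forwards. By Lemma 2, the translates $(T^k\nu,T^k\omega)$ give a Seifert system for any three distinct diagonals in the 9-manifold $N_f$. Define
$$Z(f)=\sum_{0<a<b}\mu(\hat\Delta_0,\hat\Delta_a,\hat\Delta_b)\,\Theta(1,t^a,t^b).$$

The sum is finite because $\omega$ has compact support. By Lemma 1 it depends only on the bundle, hence only on the isotopy class of $f$. Over a pair of pants, the 9-form $\omega\,(T^a\omega)\,(T^b\omega)$ is closed. Stokes' theorem then gives $Z(fg)=Z(f)+Z(g)$.

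The number $\mu(\hat\Delta_a,\hat\Delta_b,\hat\Delta_c)$ is alternating in $a,b,c$ and invariant under simultaneous translation. The swap $(x,y)\mapsto(y,x)$ preserves the orientations and the trilinear form, and sends $\hat\Delta_k$ to $\hat\Delta_{-k}$. Hence
$$Z(f)\text{ is fixed by }t\mapsto t^{-1}. \tag{5}$$

### 3.3. Proof of B(1)

We recall the definition in [W1, §5.1]. Let $E$ represent an element of $\pi_1\mathcal B$, with monodromy $f$. A *propagator* is a 6-chain with coefficients in $\mathfrak g^{\otimes2}[t^{\pm1}]$ in the real blow-up of $E\times_{S^1}E$ along the diagonal. It meets the boundary of the blow-up only in its own boundary. That boundary is the section given by the first framing vector, slightly rotated, with coefficient $\mathbf 1$. The invariant $Z_\Theta^{\rm even}(E)$ is $\frac16$ of the class in $\mathcal A$ of the intersection of three generic propagators.

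A chain with these coefficients is the same as an $L$-chain in the infinite cyclic cover. After blowing down, the three propagators become chains $P_i$ in $N_f$ that have boundary $\hat\Delta_0$ and miss the other diagonals. By (3),
$$Z_\Theta^{\rm even}(E)=\tfrac16\sum (T^aP_1\cdot T^bP_2\cdot T^cP_3)\,\Theta(t^a,t^b,t^c).$$
The sum is over triples of distinct integers modulo simultaneous translation. By (2) it equals $\pm Z(f)$, whatever propagators are chosen. By (5), it does not matter whether $t$ is identified with $T$ or with $T^{-1}$.

For completeness we check that propagators exist. Put $C=N\setminus\bigcup_k\Delta_k$. We must show that the push-off of $\hat\Delta_0$ along the first framing vector bounds in $C_f$. Acyclicity, the Thom isomorphism and (4) give $H_5(C;L)=0$. By the Wang sequence, intersection with the fibre $H_5(C_f;L)\to H_4(C;L)$ is injective. In the base fibre, the push-off lies in the acyclic set $\{0<|h|<1\}\subset C$. So it bounds. ∎

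### 3.4. Proof of B(2)

Let $f$ be supported in $\Sigma\times[\delta,1-\delta]$. Choose a continuous $\lambda\colon\mathbb R\to\mathbb R$ that is constant on $[\delta,1-\delta]$ and satisfies $\lambda(\theta+1)=\lambda(\theta)+1$. The open set
$$O=\{(x,y)\in N:\ |\lambda(\theta(y))-\lambda(\theta(x))|<1/2\}$$
contains $\Delta_0$, is $f$-invariant and acyclic, and is disjoint from its translates. A Thom form of $\hat\Delta_0$ therefore has a primitive compactly supported in $O_f$. Its translates form Seifert systems with disjoint supports, so $Z(f)=0$. ∎

## 4. The diffeomorphisms

### 4.1. A model

Use coordinates $(z,u)\in\mathbb R^3\times\mathbb R$, and put $e=(1,0,0)$. Let $Y\subset\mathbb R^4$ be the complement of the two lines $z=\pm e$ and the plane $z_1=u=0$. Cutting along $z_1=\pm\frac12$ shows that $Y$ is diffeomorphic to the interior of
$$V=(S^2\times D^2)\,\natural\,(S^1\times D^3)\,\natural\,(S^2\times D^2).$$
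A basis of $H_*(Y)$ consists of a point $c_0$, the meridian spheres $c_1,c_2$ of the lines $z=e$ and $z=-e$, and the meridian circle $c_3$ of the plane.

**Lemma 3.** *There are a compactly supported diffeomorphism $\varphi$ of $Y$ and closed forms $\hat v_0=1,\hat v_1,\hat v_2,\hat v_3$ on its mapping torus $Y_\varphi$ such that:*

- (a) *their restrictions $v_i$ to the fibre $Y$ represent the basis dual to the $c_i$;*
- (b) *on $Y\times[0,1]$, each $\hat v_i-v_i$ has compact support;*
- (c) $\int_{Y_\varphi}\hat v_1\wedge\hat v_2\wedge\hat v_3=\pm1$;
- (d) *the Jacobian $Y\to GL_4(\mathbb R)$ of $\varphi$ is null-homotopic with compact support.*

*Proof.* Let $s\in S^1=\mathbb R/\mathbb Z$. Choose a smooth map $p(u,s)\in S^2$ that is even in $u$, equals $e$ when $|u|\le1$, $|u|\ge2$ or $s$ is near $0$, and has degree one on $[1,2]\times S^1$. Choose a radial function $\chi\colon\mathbb R^3\to[0,1]$, equal to $1$ for $|z|\le\frac14$ and supported in $|z|<\frac12$. Put $\chi_\pm=\chi(z\mp p)$.

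*The diffeomorphism.* Let $g_s$ be the flow of the time-dependent vector field $(\chi_+-\chi_-)\,\partial_sp$ on $\mathbb R^4$. It preserves $u$. It is the identity where $|u|\le1$, $|u|\ge2$ or $|z|\ge2$. Near the lines $z=\pm e$ it is $z\mapsto z\pm(p-e)$. So $\varphi=g_1$ is compactly supported in $Y$, and $(y,s)\mapsto(g_s(y),s)$ identifies
$$Y_\varphi=\{(z,u,s):\ z\neq\pm p(u,s),\ (z_1,u)\ne(0,0)\}.$$

The Jacobian of $g_s$ is $\begin{pmatrix}A_s&*\\0&1\end{pmatrix}$, where $A_s=I$ outside a fixed compact subset of $Y$. To prove (d), scale the entry $*$ to zero at $s=1$, and then run $A_s$ back to $A_0=I$.

*The forms.* Let $\sigma$ be the radial pullback to $\mathbb R^3\setminus0$ of the area form of $S^2$ with total area $1$. Put
$$q=z-\chi(z/8)\,p-\chi_-\cdot(z+p).$$
This vector is nowhere zero on $Y_\varphi$. Indeed, for $|z+p|<\frac12$ it is within $\frac12$ of $-2p$. Elsewhere in $|z|\le2$ it is $z-p$. For $|z|>2$ its length exceeds $1$.

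Write $(-2p)^*\sigma=\kappa(u,s)\,du\wedge ds$. The function $\kappa$ is odd in $u$. So the primitive
$$\zeta=\Big(\int_{-2}^u\kappa(u',s)\,du'\Big)\,ds$$
vanishes for $|u|\ge2$. For $|u|\le1$ it has the form $\beta(s)\,ds$, and $\int\beta=\pm1$ by the degree condition. Define
$$\hat v_1=q^*\sigma-d(\chi_-\zeta).$$
This form vanishes near $z=-p$. Near $z=p$ it is $(z-p)^*\sigma$, which pulls back to $(z-e)^*\sigma$ on $Y\times[0,1]$. It involves neither $s$ nor $ds$ where $|z|\ge4$, where $|u|\ge2$, or near the deleted plane. So it satisfies (a) and (b).

Let $\hat v_2$ be the pullback of $\hat v_1$ under $z\mapsto-z$, a map that commutes with $g_s$. Let $\hat v_3$ be the pullback of a Thom form of the ray $\{u=0,\ z_1>0\}$ in the punctured $(z_1,u)$-plane, supported in $\{z_1>0,\ |u|<1\}$. With the $c_i$ suitably oriented, these also satisfy (a) and (b).

*The integral.* On the support of $\hat v_3$ we have $p=e$ and $\chi_-=0$. The only term there containing $ds$ is the term $-d\chi_+\wedge\beta(s)\,ds$ of $\hat v_2$. Where this term is nonzero, $\hat v_1=(z-e)^*\sigma$. Integrating over $s$ and $u$ leaves $\pm\int_{\mathbb R^3}\sigma\wedge d\chi=\pm1$. This proves (c). ∎

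### 4.2. A Borromean embedding

Fix $0<2m<n$. Let $D\cong\mathbb R^3$ be a small open ball in $\Sigma$ with $x_0\notin\overline D\times S^1$. Trivialize the flat bundle $\mathfrak g$ over $D\times\mathbb R\subset\bar X$ by an oriented orthonormal basis. Take two disjoint round 2-spheres $c_1,c_2$ in $D\times(0,1)$.

Let $P$ be a smooth map of a torus with one hole into $D\times\mathbb R$. Choose it to miss all translates of $c_1$ and $c_2$, and to send the two standard generators to loops homotopic to meridians of $t^mc_1$ and $t^nc_2$ in the complement of these translates. Such a map exists because the holed torus retracts to a figure eight. Put $c_3=\partial P$, so $c_3$ is a commutator of two meridians.

Join $c_3$ to $c_1$ and to $c_2$ by arcs in $D\times\mathbb R$, and call the resulting complex $\Gamma$. In dimension four, generic curves miss curves and surfaces. So we may assume that $\Gamma$ is embedded and that $\Gamma\cup P$ misses $t^k\Gamma$ for all $k\neq0$. A thin neighbourhood of $\Gamma$ is then a copy of $V$, with its orientation and its cycles $c_i$, and
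$$(V\cup P)\cap t^kV=\emptyset\qquad(k\ne0). \tag{6}$$

In particular $V$ projects injectively to $X$. Define $f=f_{m,n}$ to be $\varphi$ on the image of $Y$ and the identity elsewhere.

To lift $f$ to $\pi_1\mathcal B$, it suffices that $f$ be homotopic to the identity and preserve $\tau_0$ up to homotopy, both relative to a neighbourhood of $x_0$. The first holds by the straight-line homotopy in $D\times\mathbb R$. For the second, choose the normal framing of $c_3$ so that the Euclidean framing of $Y$ is homotopic to $\tau_0|_Y$. This is possible because $\pi_1SO(3)\to\pi_1SO(4)$ is onto and $\pi_2SO(4)=0$. Then apply Lemma 3(d).

## 5. Proof of B(3)

We regard $V\times\bar X$ and $\bar X\times V$ as subsets of $N$. Their intersection is the disjoint union of the *blocks* $V\times t^kV$, $k\in\mathbb Z$.

Remove successively thinner open collars from $V$ to get compact manifolds $V_1\subset V_2\subset V_3\subset Y$. Take $V_1$ so large that its interior contains the $c_i$, and that $\varphi=\mathrm{id}$ and $\hat v_i=v_i$ outside a compact subset of its interior.

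### Step 1. A large neighbourhood of the diagonal

Give $\bar X$ a $t$-invariant metric that is a product near $\partial V$. Put
$$\nu=\{(x,y)\in N:\operatorname{dist}(x,y)<\varepsilon\},\qquad O=\nu\cup(Y\times Y).$$
For small $\varepsilon$ the following hold.

- The translates $T^kO$ have disjoint closures.
- A point of $\nu$ with one coordinate in $V_2$ has the other in $\operatorname{int}V_3$. Hence $O$ is $f$-invariant.
- Short geodesics retract $\nu$ to $\Delta_0$, and retract $\nu\cap(Y\times Y)$ to the diagonal copy of $Y$.

Now $Y$ is homotopy equivalent to a 2-complex, and it is a retract of $Y\times Y$, over which $L$ is trivial. The Mayer–Vietoris sequence therefore gives
$$H_5(O;L)=0,\qquad H^3(O;L)\hookrightarrow H^3(\nu;L)\oplus H^3(Y\times Y;L). \tag{7}$$

Let $U$ be a Thom form of $\Delta_0$ supported in $\nu$. Let $\omega$ be a primitive of $U$ compactly supported in $\{|h|<1/2\}$.

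For $k\neq0$, the form $\omega$ is closed on $T^kO$ and zero on $T^k\nu$. The group $H_3(Y\times t^kY)$ is generated by $c_i\times t^kc_3$ and $c_3\times t^kc_i$ for $i=1,2$. These cycles bound $c_i\times t^kP$ and $P\times t^kc_i$, which miss $\nu$ by (6). So the periods of $\omega$ on them vanish. By (7), $\omega$ is exact on $T^kO$.

The same argument applies with $Y$ and $\varepsilon$ slightly enlarged. After cutting off, we thus have
$$d\omega=U,\qquad \omega=0\ \text{ near }T^k\overline O\quad(k\ne0). \tag{8}$$

### Step 2. Separating the variables

On $V\times\bar X$, integrate over the first variable to define $\alpha_i=\int_{c_i}\omega$. This is a compactly supported form on $\bar X$, with values in the acyclic flat bundle $\operatorname{Hom}(\mathbb C^3,\mathfrak g)$. By (8) it vanishes near $t^kV$ for $k\ne0$. Since $U$ is a Thom form of the diagonal, $d\alpha_i=\pm\int_{c_i}U$ is dual in $Y$ to $\pm c_i$ with coefficient $\mathbf 1$. So, up to sign, the pairs $(t^kY,t^k\alpha_i)$ give Seifert systems for cycles $t^kc_i$ with distinct $k$.

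Put
$$W=\bar X\setminus\Big(\operatorname{int}V_3\cup\bigcup_{k\ne0}t^kV\Big),$$
a manifold with boundary $\partial V_3$. On $V_2\times W$ the form $\omega$ is closed and compactly supported. By the Künneth formula,
$$\omega=\sum_i v_i\wedge\alpha_i+d\eta\quad\text{on }V_2\times W,$$
with $\eta$ compactly supported.

Multiply $\eta$ by a function of the first variable that equals $1$ on $V_1$ and is supported in $\operatorname{int}V_2$. Extend the result smoothly a little way into $\operatorname{int}V_2\times V_3$, and subtract its differential from $\omega$. This preserves (8) and changes nothing on $W\times V_2$.

Now do the same with the variables exchanged. We obtain forms $\alpha'_i$ with the same properties as the $\alpha_i$, and
$$\omega=\sum_iv_i\wedge\alpha_i\ \text{ on }V_1\times W,\qquad \omega=\sum_i\alpha_i'\wedge v_i\ \text{ on }W\times V_1. \tag{9}$$

### Step 3. A Seifert system on the mapping torus

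Define a 3-form on the mapping torus of $N\setminus(V_3\times V_3)$ by
$$\begin{cases}
\sum_i\hat v_i\wedge\alpha_i&\text{over }V_1\times W,\text{ where $f$ acts as }\varphi\times\mathrm{id},\\
\sum_i\alpha_i'\wedge\hat v_i&\text{over }W\times V_1,\text{ where $f$ acts as }\mathrm{id}\times\varphi,\\
0&\text{over the blocks }V\times t^kV,\ k\ne0,\\
\omega&\text{over the rest, where $f$ acts trivially.}
\end{cases}$$
The pieces fit together smoothly by (8), (9) and Lemma 3(b). The form is closed away from the support of $U$.

Choose a function $\psi$, compactly supported in $Y$ and equal to $1$ near $V_3$. Over $Y\times Y$, multiply our form by the $f$-invariant function $1-\psi(x)\psi(y)$, and extend it by zero over $V_3\times V_3$. Call the result $\hat\omega$. It is a compactly supported form on $N_f$. It vanishes on $T^kO_f$ for $k\ne0$, and $d\hat\omega$ has compact support in $O_f$.

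We claim that $d\hat\omega$ is dual to $\hat\Delta_0$ in $O_f$. On the base fibre, $\hat\omega-\omega$ has compact support in $O$. So $d\hat\omega$ restricts to $[U]\in H^4_c(O;L)$, as does the dual of $\hat\Delta_0$. In the Wang sequence
$$H_c^3(O;L)\longrightarrow H_c^4(O_f;L)\longrightarrow H_c^4(O;L),$$
the first group is $H_5(O;L)$, which is zero by (7). This proves the claim.

The translates of $(O_f,\hat\omega)$ therefore form Seifert systems. By Lemma 1, for $0<a<b$,
$$\mu(\hat\Delta_0,\hat\Delta_a,\hat\Delta_b)=\int_{N_f}\hat\omega\,(T^a\hat\omega)\,(T^b\hat\omega). \tag{10}$$

### Step 4. The integral

Over every block, including $V\times V$, at least two of the three factors in (10) vanish. Where neither coordinate lies in a translate of $V_1$, the integrand is a 9-form pulled back from an 8-manifold, so it vanishes too. What remains lies over $V_1\times W^\circ$ and $W^\circ\times V_1$, where $W^\circ=\bar X\setminus\bigcup_k t^kV$.

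By Fubini's theorem, the first of these regions contributes
$$\sum_{i,j,k}\pm\int_{Y_\varphi}\hat v_i\wedge\hat v_j\wedge\hat v_k\ \cdot\int_{\bar X}\alpha_i\,(t^a\alpha_j)\,(t^b\alpha_k). \tag{11}$$
We have enlarged the two domains of integration only by sets on which the integrands vanish. The first integral requires the degrees to be $2,2,1$ in some order. The second integral is then $\pm\mu(c_i,t^ac_j,t^bc_k)$, the triple linking number of two spheres and a circle.

To evaluate it, translate the circle to $c_3$. Call the translated spheres $S,S'$ and their 1-forms $\alpha,\alpha'$. By (1) and (6), the number is $\pm\int_P\alpha\,\alpha'$, where $P$ has coefficient $\mathbf 1$.

On $P$ the forms $\alpha,\alpha'$ are closed and vanish near the boundary. So they extend to closed forms on the torus. By Stokes' theorem in $D\times\mathbb R$, their periods are $\pm\mathbf 1$ times the linking numbers with $S$ and $S'$. Since $\langle\mathbf 1,\mathbf 1,\mathbf 1\rangle=1$, the integral is, up to sign, the $2\times2$ determinant of these linking numbers. By the choice of $P$,
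$$\mu(S,S',c_3)=\begin{cases}\pm1&\text{if }\{S,S'\}=\{t^mc_1,\,t^nc_2\},\\ 0&\text{otherwise.}\end{cases}$$

So (11) vanishes unless $(a,b)=(m,n)$. In that case its only nonzero term is $(i,j,k)=(3,1,2)$, which equals $\pm1$ by Lemma 3(c).

On the second region, $W^\circ\times V_1$, the map $T$ acts as $t^{-1}\times\mathrm{id}$. The same computation applies with exponents $0,-a,-b$. It gives $\pm1$ when $(a,b)=(n-m,n)$ and $0$ otherwise. Hence
$$Z(f_{m,n})=\pm\Theta(1,t^m,t^n)\pm\Theta(1,t^{-m},t^{-n}).$$
The two signs agree by (5). This completes the proof of Theorem B, and with it Theorem A and Corollary C. ∎
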